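# A short proof of the Scorer function representation for inhomogeneous turning point problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dunster showed that three fundamental particular solutions of an inhomogeneous differential equation with a simple turning point can be written in terms of Scorer functions, with a common connection coefficient and common coefficient functions. We give a direct proof. Three recessive solutions of the homogeneous equation add up to zero, so the primitives that occur in variation of parameters add up to a constant. Suitably normalized, this constant is the connection coefficient, and the third coefficient function is an explicit $2\times2$ determinant. The proof needs no integral equation for the particular solutions, and no asymptotic expansion or connection formula for the Scorer functions.

**Key words.** Turning point theory, Scorer functions, Airy functions, variation of parameters, WKB methods

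**AMS subject classifications.** 34E05, 33C10, 34E20

## 1. Introduction

This note concerns particular solutions of

$$
Lw:=w''-\{u^2f(z)+g(z)\}w=p(z), \tag{1.1}
$$

in which the parameter $u$ is large and may be complex. The variable $z$ ranges over a possibly unbounded complex domain $Z$, where $p$ is analytic and $f,g$ are meromorphic. The only zero of $f$ in $Z$ is a simple one, the turning point $z_0$. Examples include the inhomogeneous Weber and Bessel equations [6, 7].

Clark [3] treated (1.1) on a finite interval, and Olver [11, Chap. 11, Sect. 12] gave expansions in the complex plane. Baldwin [1], adapting a method of Boyd [2], obtained solutions containing three slowly varying coefficient functions. The work closest to ours is that of Dunster [4]. His main theorem [4, Thm. 5.1] expresses three fundamental solutions $w^{(j,k)}$ through Scorer functions, two coefficient functions $\mathcal A,\mathcal B$ from the homogeneous theory [8, 9], a constant $\gamma_m$ and one further function $\mathcal G_m$.

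In [4] the function $\mathcal G_m$ is defined from one of the three solutions. The representation is carried to a second by a connection formula, and to the third by a uniqueness argument. That proof rests on an existence theorem for the $w^{(j,k)}$, obtained in [5] from an integral equation. It also uses the connection formulas and asymptotics of the Scorer functions, and the behaviour of $\mathcal A,\mathcal B$ at the singularities.

We replace these steps by an identity. If each of the triples $(v_{-1},v_0,v_1)$ and $(R_{-1},R_0,R_1)$ has sum zero, then

$$
v_0R_{-1}-v_{-1}R_0=v_1R_0-v_0R_1=v_{-1}R_1-v_1R_{-1}, \tag{1.2}
$$

as one sees by eliminating $v_1$ and $R_1$. The function $\mathcal G_m$ will be this common value, and $\gamma_m$ the constant that makes the $R_j$ add up to zero. Thus the three cases are treated at once, and both unknowns are given by closed formulas.

Variation of parameters is of course classical, and it is applied to particular equations in [4, Sects. 4 and 6] and [6]. The integration by parts in Section 3 is modelled on [5], and the weights $E_j$ are essentially Olver's [11, Chap. 11, Sect. 8.3]. What we add is the simultaneous use of all three primitives.

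Section 2 states the facts that we quote about the homogeneous equation. No result on the inhomogeneous equation (1.1) is assumed. Section 3 constructs the particular solutions, and Section 4 puts the Scorer functions in the same form. Section 5 proves the theorem and then shows that its bound is uniform in $u$. Section 6 gives an example.

## 2. The homogeneous equation

The setting is that of [4, Sect. 2]. Put

$$
\xi=\tfrac23\zeta^{3/2}=\int_{z_0}^z f^{1/2}(t)\,dt,\qquad x=u^{2/3}\zeta,\qquad \Phi=\frac{4ff''-5f'^2}{16f^3}+\frac gf .
$$

The poles of $f$ and $g$ are singularities of the solutions, so we delete them. We cut $Z$, or pass to a covering surface, so that it is simply connected and $\zeta$ is analytic. A dot means $d/d\xi$, and $\mathscr W(a,b)=ab'-a'b$.

Let $\omega=e^{2\pi i/3}$. Indices are taken modulo 3, and $(j,k,l)$ is always a cyclic permutation of $(-1,0,1)$. Superscripts $(j,k)$ are unordered. Let $T_j$ be the sector $|\arg(x\omega^{-j})|\le\pi/3$, or its preimage in $Z$. With the principal power, set

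$$
E_j=\left|\exp\left\{-\tfrac23(x\omega^{-j})^{3/2}\right\}\right|,\qquad\text{so that}\qquad E_k=E_l=1/E_j\ge1\ \text{ in }T_j. \tag{2.1}
$$

For each $j$ there is a reference point $z^{(j)}$, at infinity or at a pole. It is approached along a fixed arc in $T_j$ on which $E_j\to0$. A *progressive path* joins two different reference points and coincides with these arcs near its ends. It is a finite chain of $R_2$ arcs avoiding $z_0$, along which $\Re(u\xi)$ is monotonic [11, Chap. 6, Sect. 11].

Since $\Re(u\xi)$ vanishes exactly on the sector boundaries, a progressive path between $z^{(j)}$ and $z^{(k)}$ cannot enter the interior of $T_l$. Hence $E_jE_k=1$ on it. Moreover $E_j$ is nondecreasing as one moves away from $z^{(j)}$, and likewise for $E_k$.

Write $\mathrm{Ai}_j(x)=\mathrm{Ai}(x\omega^{-j})$ and $a_j=\omega^{-j}\mathrm{Ai}_j$. By [10, Sect. 9.2(iv), (v)],

$$
a_{-1}+a_0+a_1=0,\qquad \mathscr W(a_j,a_k)=\frac1{2\pi i}. \tag{2.2}
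$$

We quote two facts. The first introduces the functions $\mathcal A,\mathcal B$ that appear in the statement of the theorem.

**(H1)** [9, Sect. 3]. For each integer $m\ge0$ there are functions $\mathcal A=\mathcal A_{2m+2}(u,z)$ and $\mathcal B=\mathcal B_{2m+2}(u,z)$, analytic in $Z$, such that

$$
w_{m,j}=\mathrm{Ai}_j(x)\mathcal A+\mathrm{Ai}_j'(x)\mathcal B
$$

solves $Lw=0$ and is recessive at $z^{(j)}$. As in [4], $|u|$ is taken large enough for these solutions to be pairwise independent.

We work with

$$
v_j=\omega^{-j}w_{m,j}=a_j(x)\mathcal A+a_j'(x)\mathcal B .
$$

These add up to zero by (2.2). Consequently the nonzero constant $\Delta=\mathscr W(v_j,v_k)$ is the same for the three pairs.

**(H2)** The Liouville–Green theorem [11, Chap. 6, Thm. 11.1]. The function $V_j=f^{1/4}v_j$ satisfies $\ddot V=(u^2+\Phi)V$. On a progressive path from $z^{(j)}$, choose the branch of $\xi$ with $|e^{u\xi}|=E_j$. Then, for a constant $c_j$,

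$$
V_j=c_je^{u\xi}(1+\epsilon),\qquad |\epsilon|,\ |\dot\epsilon/u|\le\exp\left\{|u|^{-1}\int_{z^{(j)}}^z|\Phi\,d\xi|\right\}-1 ,
$$

provided the integral converges. The same theorem gives a solution of size $1/E_j$ near $z^{(j)}$, so only multiples of $V_j$ are bounded there.

In particular, if $\int|\Phi\,d\xi|\le M$ along the path, then

$$
|V_j|+|\dot V_j/u|\le KE_j,\qquad K=3e^{M/|u|}\max_i|c_i|. \tag{2.3}
$$

## 3. Particular solutions away from the turning point

Fix an integer $n\ge0$. As in [4], define

$$
\hat G_0=-\frac pf,\qquad \hat G_{s+1}=\frac{\hat G_s''-g\hat G_s}{f},\qquad S=\sum_{s=0}^{n-1}\frac{\hat G_s}{u^{2s+2}},
$$

and put $F=f^{1/4}\hat G_n$. The sum telescopes under $L$, giving

$$
LS=p+u^{-2n}f\hat G_n. \tag{3.1}
$$

The *size* of a progressive path is

$$
\sup|F|+\int\bigl(|\dot F|+|\Phi|\bigr)\,|d\xi| .
$$

Finiteness of the size is the convergence hypothesis of [4, Thms. 3.1 and 3.5], and we consider only such paths.

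Let $Z^{(j,k)}$ be the union of the paths between $z^{(j)}$ and $z^{(k)}$, and $Z_M^{(j,k)}$ the union of those of size at most $M$. Let $Z^{(\mathcal G)}$ consist of $z_0$ and the three sets $Z^{(j,k)}$. As in [4], each of the three is assumed nonempty, and $Z^{(\mathcal G)}$ contains a neighbourhood of $z_0$.

**Lemma 3.1.** *There is a primitive $I_j$ of $pv_j$, analytic in $Z$, such that on every progressive path from $z^{(j)}$ of size at most $M$,*

$$
|I_j-\mathscr W(v_j,S)|\le NKE_j,\qquad N=(M|u|+M^2)\,|u|^{-2n-2}. \tag{3.2}
$$

*Proof.* On such a path define

$$
I_j=\mathscr W(v_j,S)-u^{-2n-2}\left\{F\dot V_j-\int_{z^{(j)}}^z\bigl(\dot F\dot V_j+\Phi FV_j\bigr)\,d\xi\right\}.
$$

By (2.3) and the monotonicity of $E_j$, the integral converges and (3.2) holds.

The $\xi$-derivative of the expression in braces is $u^2FV_j$. By (3.1), that of $\mathscr W(v_j,S)$ is $f^{-1/2}v_jLS=f^{-1/2}pv_j+u^{-2n}FV_j$. Hence $dI_j/dz=pv_j$, and $I_j$ extends analytically to $Z$. All the paths share an initial arc, so they give the same primitive. ∎

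**Proposition 3.2.** *The function*

$$
w^{(j,k)}=\frac{v_kI_j-v_jI_k}{\Delta} \tag{3.3}
$$

*solves (1.1) in $Z$, and*

$$
\bigl|f^{1/4}(w^{(j,k)}-S)\bigr|\le\frac{2NK^2}{|\Delta|}\qquad\text{in }Z_M^{(j,k)}. \tag{3.4}
$$

*It is the only solution $w$ for which $f^{1/4}(w-S)$ is bounded at both $z^{(j)}$ and $z^{(k)}$.*

*Proof.* Formula (3.3) is variation of parameters. Subtract from it the identity

$$
S=\frac{v_k\mathscr W(v_j,S)-v_j\mathscr W(v_k,S)}{\Delta}.
$$

Then (2.3), (3.2) and $E_jE_k=1$ give (3.4). By (H2), the difference of two solutions with the stated property is a multiple of both $v_j$ and $v_k$, so it vanishes. ∎

**Remark 1.** The solutions of [4, Thm. 3.5] have this boundedness property, so they are the functions (3.3). Since $I_j=\mathscr W(v_j,w^{(j,k)})$, the fixed arcs at the reference points may be replaced by any others that lead to the same solutions.

## 4. Scorer functions

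The Scorer function $\mathrm{Hi}$ is the solution of $y''-xy=1/\pi$ with $\mathrm{Hi}(0)=\frac2{\sqrt3}\mathrm{Ai}(0)$ and $\mathrm{Hi}'(0)=-\frac2{\sqrt3}\mathrm{Ai}'(0)$ [10, Sects. 9.2(ii) and 9.12]. Put

$$
\mathrm{Wi}^{(j,k)}(x)=\pi\omega^{-l}\,\mathrm{Hi}(x\omega^{-l}),\qquad J_j(x)=-\int_{x\omega^{-j}}^{+\infty}\mathrm{Ai}(t)\,dt .
$$

Then $J_j'=a_j$. (In the arXiv text of [4], the displayed definitions of $\mathrm{Wi}^{(0,1)}$ and $\mathrm{Wi}^{(-1,0)}$ are interchanged. The choice above is the one that has the properties used there.)

**Lemma 4.1.** *We have*

$$
J_{-1}+J_0+J_1=-1,\qquad \mathrm{Wi}^{(j,k)}=2\pi i\,(a_kJ_j-a_jJ_k). \tag{4.1}
$$

*There is an absolute constant $C_0$ such that $|J_j|\le C_0E_j$ for all $x$. If $|\arg(x\omega^{-j})|\le2\pi/3$, then $|J_j|\le|x|^{-3/4}E_j$.*

*Proof.* The sum of the $J_j$ is constant by (2.2), and $J_j(0)=-\frac13$ [10, Eq. 9.10.11]. By rotation it suffices to prove the second identity for $l=0$. Both sides solve $y''-xy=1$, and both have $y(0)=\frac{2\pi}{\sqrt3}\mathrm{Ai}(0)$ and $y'(0)=-\frac{2\pi}{\sqrt3}\mathrm{Ai}'(0)$.

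For the bounds, take $j=0$. Integrating Airy's integral [10, Eq. 9.5.4] with respect to $x$ gives, for any $\sigma>0$,

$$
J_0(x)=-\frac1{2\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}e^{t^3/3-xt}\,\frac{dt}t .
$$

If $x\ne0$ and $|\arg x|\le2\pi/3$, choose $\sigma=\Re x^{1/2}\ge\frac12|x|^{1/2}$. At $t=x^{1/2}+is$ the exponential has modulus $E_0e^{-\sigma s^2}$, and $|t|\ge\sigma$. Hence

$$
|J_0|\le \frac{E_0}{2\sqrt\pi\,\sigma^{3/2}}\le|x|^{-3/4}E_0 .
$$

In the remaining sector this bound applies to $J_{\pm1}$. So for $|x|\ge1$, (4.1) and (2.1) give $|J_0|\le1+E_1+E_{-1}\le3E_0$ there. The disc $|x|\le1$ is covered by continuity. ∎

## 5. Solutions near the turning point

Define

$$
\gamma_m=-\frac{I_{-1}+I_0+I_1}{2\pi i\,\Delta},\qquad R_j=\frac{I_j}{\Delta}-2\pi i\,\gamma_mJ_j(x),\qquad \mathcal G_m=v_kR_j-v_jR_k. \tag{5.1}
$$

The following is Dunster's theorem, with explicit $\gamma_m$ and $\mathcal G_m$ and an explicit bound.

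**Theorem 5.1.** *The quantity $\gamma_m$ is independent of $z$. The function $\mathcal G_m$ is analytic in $Z$ and is the same for the three pairs $(j,k)$. For each pair,*

$$
w^{(j,k)}=\gamma_m\left\{\mathrm{Wi}^{(j,k)}(x)\,\mathcal A+{\mathrm{Wi}^{(j,k)}}'(x)\,\mathcal B\right\}+\mathcal G_m, \tag{5.2}
$$

$$
\frac{\partial w^{(j,k)}}{\partial z}=\gamma_m\left\{\mathrm{Wi}^{(j,k)}(x)\,\mathcal C+{\mathrm{Wi}^{(j,k)}}'(x)\,\mathcal D\right\}+\mathcal H_m, \tag{5.3}
$$

*where, with primes on $\mathcal A,\mathcal B,\mathcal G_m$ denoting $z$-derivatives,*

$$
\mathcal C=u^{4/3}(\zeta f)^{1/2}\mathcal B+\mathcal A',\qquad \mathcal D=u^{2/3}(f/\zeta)^{1/2}\mathcal A+\mathcal B',
$$

$$
\mathcal H_m=\mathcal G_m'+u^{2/3}\gamma_m(f/\zeta)^{1/2}\mathcal B .
$$

*Moreover $\mathcal G_m$ is bounded near $z_0$, and in each of the three sets $Z_M^{(j,k)}$,*

$$
\bigl|f^{1/4}(\mathcal G_m-S)\bigr|\le\frac{2NK^2}{|\Delta|}+4\pi C_0K|\gamma_m|. \tag{5.4}
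$$

*In particular $\mathcal G_m$ is bounded on any part of these sets on which $1/f$ and $S$ are bounded.*

*Proof.* Since $\sum I_j'=p\sum v_j=0$, the quantity $\gamma_m$ is constant. Since $\sum J_j=-1$, we have $\sum R_j=0$. So by (1.2), $\mathcal G_m$ does not depend on the pair. It is analytic in $Z$, and hence bounded near $z_0$, because $v_j$ and $R_j$ are analytic.

Differentiating (4.1) gives ${\mathrm{Wi}^{(j,k)}}'=2\pi i\,(a_k'J_j-a_j'J_k)$. Therefore

$$
\mathrm{Wi}^{(j,k)}\mathcal A+{\mathrm{Wi}^{(j,k)}}'\mathcal B=2\pi i\,(v_kJ_j-v_jJ_k). \tag{5.5}
$$

Subtracting $\gamma_m$ times (5.5) from (3.3) leaves $v_kR_j-v_jR_k$, which proves (5.2). Its derivative is (5.3), because $dx/dz=u^{2/3}(f/\zeta)^{1/2}$ and $\mathrm{Wi}''=x\,\mathrm{Wi}+1$.

Finally, in $Z_M^{(j,k)}$ the right side of (5.5), multiplied by $f^{1/4}$, has modulus at most $4\pi C_0KE_jE_k=4\pi C_0K$. Together with (3.4), this gives (5.4). ∎

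**Corollary 5.2.** *The connection formulas are*

$$
w^{(j,k)}-w^{(l,j)}=2\pi i\,\omega^{-j}\gamma_m\,w_{m,j}\qquad(j=0,\pm1).
$$

*Proof.* By (3.3) and $v_k+v_l=-v_j$, the left side equals $-v_j(I_j+I_k+I_l)/\Delta$. ∎

The case $j=1$ is the relation that defines $\gamma_m$ in [4]. Hence our $\gamma_m$ and $\mathcal G_m$ are the ones considered there.

**Remark 2.** The wording in [4] is that $\mathcal G_m$ is bounded in $Z^{(\mathcal G)}$. This is deduced from the premise that the other terms of (5.2) are bounded in $Z^{(j,k)}$. Whenever that premise holds, the same conclusion is immediate from (5.2).

Without the premise, the conclusion needs qualification. For $f=z$, $g=0$, $p=z^2$ and $n=1$, all three solutions equal $S=-z/u^2$. Then $\gamma_m=0$, and $\mathcal G_m=-z/u^2$ is unbounded. Estimate (5.4) needs no such premise, and it bounds $\mathcal G_m$ in the same sense as the solutions themselves. The sum $S$, the factor $f^{1/4}$ and the dependence on the path all occur in the error bound of [4, Thm. 3.5].

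### 5.1. Size of $\gamma_m$ and $\mathcal G_m$ for large $u$

The proof of the theorem is complete. We add that its bound is uniform in $u$. For this we quote one further property of the homogeneous coefficients [9, Sects. 3 and 4]: uniformly in a fixed neighbourhood of $z_0$,

$$
\mathcal A=(\zeta/f)^{1/4}+\mathcal O(u^{-2}),\qquad \mathcal B=\mathcal O(u^{-4/3}). \tag{5.6}
$$

**Proposition 5.3.** *Let $u\to\infty$ with $\arg u$ and $M$ fixed. Then $\gamma_m=\mathcal O(u^{-4/3})$, and $f^{1/4}(\mathcal G_m-S)=\mathcal O(u^{-3/2})$ uniformly in each $Z_M^{(j,k)}$. Also $\mathcal G_m=\mathcal O(u^{-2})$ uniformly in a fixed neighbourhood of $z_0$.*

*Proof.* Take a small disc $|\zeta|\le r$ about $z_0$, lying in $Z^{(\mathcal G)}$, on which (5.6) holds. Let $z_j$ be its boundary point with $x\omega^{-j}>0$. This point is interior to $T_j$, so it lies on a progressive path from $z^{(j)}$.

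Since $v_j'=a_j\mathcal C+a_j'\mathcal D$, (2.2) and (5.6) give $2\pi i\Delta=\mathcal A\mathcal D-\mathcal B\mathcal C\sim u^{2/3}$. At $z_j$, (5.6) and the leading asymptotics of $\mathrm{Ai}$ and $\mathrm{Ai}'$ give $V_j=\mathcal O(u^{-1/6}E_j)$. So $K=\mathcal O(u^{-1/6})$ by (H2).

By (2.3) and (3.2), $I_j(z_j)$ is exponentially small. On the radius from $z_j$ to $z_0$, the integrand $pv_j$ is $\mathcal O\bigl(\mathrm{Ai}(|x|)+|\mathrm{Ai}'(|x|)|\bigr)$, and $dz/dx=\mathcal O(u^{-2/3})$. Thus $I_j(z_0)=\mathcal O(u^{-2/3})$. The first two assertions now follow from (5.1) and (5.4).

The arc of $|\zeta|=r$ from $z_j$ to $z_k$, with the paths from $z^{(j)}$ to $z_j$ and from $z_k$ to $z^{(k)}$, forms a progressive path. On this arc, the last bound of Lemma 4.1 applies to both $J_j$ and $J_k$, so (5.5) is $\mathcal O(u^{-2/3})$. By (3.4), $w^{(j,k)}=\mathcal O(u^{-2})$ there. Hence $\mathcal G_m=\mathcal O(u^{-2})$ on the whole circle, and inside it by the maximum principle. ∎

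## 6. The inhomogeneous Airy equation

Let $f=z$, $g=0$ and $u>0$, so that $\mathcal A=1$, $\mathcal B=0$ and $2\pi i\Delta=u^{2/3}$. Let $p(z)=\sum p_rz^r$ be entire and of exponential type, and take

$$
I_j=\int_{\infty\omega^j}^zp\,v_j\,dt .
$$

For polynomial $p$ these are the primitives of Lemma 3.1. In general, (3.3) gives the solutions studied in [4, Sect. 6]. The identities (5.2) and (5.3) still hold, because their proof uses nothing about $I_j$ except $I_j'=pv_j$.

Evaluate (5.1) at $z=0$, and use $\int_0^\infty t^{3s}\mathrm{Ai}(t)\,dt=(3s)!/(3^{s+1}s!)$ [10, Eq. 9.10.17]. The result is

$$
\gamma_m=\frac1{u^{2/3}}\int_0^\infty\bigl\{p(t)+p(\omega t)+p(\omega^{-1}t)\bigr\}\mathrm{Ai}(u^{2/3}t)\,dt=\frac1{u^{4/3}}\sum_{s=0}^\infty\frac{(3s)!\,p_{3s}}{3^s\,s!\,u^{2s}} .
$$

This contains both connection coefficients that are computed separately in [4]. For a polynomial the series terminates, and for $p=e^{\alpha z}$ it gives $u^{-4/3}\exp\{\alpha^3/(3u^2)\}$.

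## References

[1] P. Baldwin, *Coefficient functions for an inhomogeneous turning-point problem*, Mathematika, 38 (1991), pp. 217–238.

[2] W. G. C. Boyd, *Asymptotic expansions for the coefficient functions that arise in turning-point problems*, Proc. Roy. Soc. London Ser. A, 410 (1987), pp. 35–60.

[3] R. A. Clark, *Asymptotic solutions of a nonhomogeneous differential equation with a turning point*, Arch. Rational Mech. Anal., 12 (1963), pp. 34–51.

[4] T. M. Dunster, *Asymptotic solutions of inhomogeneous differential equations having a turning point*, Stud. Appl. Math., 145 (2020), pp. 500–536. Numbering refers to arXiv:2005.08152.

[5] T. M. Dunster, *Liouville–Green expansions of exponential form, with an application to modified Bessel functions*, Proc. Roy. Soc. Edinburgh Sect. A, 150 (2020), pp. 1289–1311; arXiv:1708.00548.

[6] T. M. Dunster, *Uniform asymptotic expansions for solutions of the parabolic cylinder and Weber equations*, arXiv:2010.05428.

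[7] T. M. Dunster, *Uniform asymptotic expansions for Lommel, Anger–Weber and Struve functions*, arXiv:2104.01700.

[8] T. M. Dunster, A. Gil, and J. Segura, *Computation of asymptotic expansions of turning point problems via Cauchy's integral formula: Bessel functions*, Constr. Approx., 46 (2017), pp. 645–675.

[9] T. M. Dunster, A. Gil, and J. Segura, *Simplified error bounds for turning point expansions*, Anal. Appl., 19 (2021), pp. 647–678; arXiv:1909.13415.

[10] *NIST Digital Library of Mathematical Functions*, https://dlmf.nist.gov/.

[11] F. W. J. Olver, *Asymptotics and Special Functions*, A K Peters, Wellesley, MA, 1997.
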